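# A short proof of the fifth moment bound for $E^*(t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Ivić proved that $\int_0^T|E^*(t)|^5\,dt\ll_\varepsilon T^{2+\varepsilon}$, where $E^*(t)$ measures the difference between the error terms in the mean square of $|\zeta(\frac12+it)|$ and in the divisor problem. We derive this bound from the classical formulas of Atkinson, Voronoï and van der Corput alone. The new step is an application of Cauchy's inequality, after which Atkinson's phase can be treated exactly like Voronoï's.

## 1. Introduction and statement of results

Write $d(n)$ for the divisor function and $\gamma$ for Euler's constant, and put

$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\tag{1.1}$$

$$E(t)=\int_0^t|\zeta(\tfrac12+iu)|^2\,du-t\Bigl(\log\frac t{2\pi}+2\gamma-1\Bigr).\tag{1.2}$$

M. Jutila [11] compared these two error terms by means of

$$E^*(t)=E(t)-2\pi\Delta^*\Bigl(\frac t{2\pi}\Bigr),\qquad \Delta^*(x)=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x),\tag{1.3}$$

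and obtained $\int_0^T E^*(t)^2\,dt\ll T^{4/3}\log^3T$. A. Ivić went on to estimate the fourth [7], fifth [8] and third [9] moments. Our purpose is to give a simpler proof of the main result of [8].

**THEOREM 1** (Ivić). *For every $\varepsilon>0$ and $T\ge2$,*

$$\int_0^T|E^*(t)|^5\,dt\ll_\varepsilon T^{2+\varepsilon}.\tag{1.4}$$

As shown in [8], this implies Heath-Brown's twelfth moment bound [5] for $|\zeta(\frac12+it)|$, up to $T^\varepsilon$. That bound has recently been improved by de Faveri and Pandey [2]. We use neither result.

Throughout, $n\sim N$ means $N\le n<2N$. We put $I=[T/2,5T/2]$, $e(x)=\exp(2\pi ix)$, and

$$D_a=D_a(\mathbf n)=n_1^a+n_2^a-n_3^a-n_4^a .$$

The explicit formulas for $\Delta^*$ and $E$ involve, respectively, the phases

$$f_0(t,n)=\sqrt{8\pi nt}-\frac\pi4,\qquad f_1(t,n)=2t\operatorname{arsinh}\sqrt{\frac{\pi n}{2t}}+\sqrt{2\pi nt+\pi^2n^2}-\frac\pi4 .$$

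We keep Ivić's plan, which is to shorten these formulas by a one-sided average and then take fourth moments. The averaging of Atkinson's formula goes back to [5]. The estimate required is

**THEOREM 2.** *There is an absolute constant $0<c<1$ with the following property. If $1\le M\le cT$, $j\in\{0,1\}$, and the functions $A_n\in C^1(I)$ satisfy $|A_n|+T|A_n'|\le1$, then*

$$\int_I\Bigl|\sum_{n\sim M}A_n(t)\,\mathrm e^{if_j(t,n)}\Bigr|^4dt\ll_\varepsilon T^{1+\varepsilon}M^2\bigl(1+M^{3/2}T^{-1/2}\bigr).\tag{1.5}$$

For the corresponding step, [8] refers to [7, Section 3]. There the phase $f_0$ is handled by quoting the theorem of Robert and Sargos [12] on small values of $D_{1/2}$. The phase $f_1$ is more delicate, because for $M>T^{1/3}$ quadruples with $|D_{1/2}|$ much larger than $T^{-1/2}$ can produce stationary points. In [7] it is expanded in a Taylor series. The tail receives a separate mean value estimate, and the term $n^{3/2}t^{-1/2}$ is treated by an Airy-type integral of Jutila, split into three ranges. Pointwise bounds for $\Delta$ and $E$ are then used to finish the proof in [8].

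Here we instead sort the pairs $(n_1,n_2)$ by the size of $n_1+n_2$ and apply Cauchy's inequality. This makes $D_1$ small, and one integration by parts then deals with both phases. The factor lost in Cauchy's inequality is recovered by

**THEOREM 3.** *Let $a\in\{\frac12,-1\}$, $N\ge1$ and $1\le H\le2N$. The number $Q_a(N,H)$ of quadruples $n_1,\dots,n_4\sim N$ with*

$$|D_1|\le H,\qquad |D_a|\le N^{a-1}/H\tag{1.6}$$

*is $\ll_\varepsilon N^{2+\varepsilon}$.*

For $H=2N$ the first condition is void, and this is the critical case of the Robert–Sargos theorem for these exponents. The idea of improving the exponent repeatedly by van der Corput's transformation is theirs; see also [3, Section 4] for shifted monomials. We give a one-page version of that iteration which includes the condition on $D_1$.

Thus the Robert–Sargos theorem is not quoted, and Jutila's integral, the estimate for the Taylor tail and the pointwise bounds are not needed. Section 3 deduces Theorem 1 from Theorem 2, Section 4 deduces Theorem 2 from Theorem 3, and Section 5 proves Theorem 3.

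## 2. The necessary lemmas

The first two lemmas are textbook transformation formulas, and they are the only results we quote.

**LEMMA 1** (Atkinson [1] and Voronoï; see [6, Chapter 15], in particular (15.68) for the second formula). *Let $T$ be large and $t\in I$. Put*

$$h_n(t)=\Bigl(\frac{2t}\pi\Bigr)^{1/4}\frac{(-1)^nd(n)}{n^{3/4}},\qquad x=\sqrt{\frac{\pi n}{2t}},\qquad w(t,n)=\frac{x\,(1+x^2)^{-1/4}}{\operatorname{arsinh}x}.$$

*Then*

$$E(t)=\sum_{n\le T}h_n(t)w(t,n)\cos f_1(t,n)+\Sigma(t)+O(\log^2T),\tag{2.1}$$

$$2\pi\Delta^*\Bigl(\frac t{2\pi}\Bigr)=\sum_{n\le T}h_n(t)\cos f_0(t,n)+O_\varepsilon(T^\varepsilon),\tag{2.2}$$

*where*

$$\Sigma(t)=-2\sum_{n\le B(t)}\frac{d(n)\cos\bigl(t\log\frac t{2\pi n}-t+\frac\pi4\bigr)}{\sqrt n\,\log\frac t{2\pi n}},\qquad B(t)=\frac t{2\pi}+\frac T2-\sqrt{\frac{T^2}4+\frac{Tt}{2\pi}}.$$

Direct calculation shows that $B(t)\le t/(6\pi)$ and $0<B'(t)<1$ on $I$, and that

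$$\partial_tf_0=2x,\qquad \partial_tf_1=2\operatorname{arsinh}x,\qquad f_1-f_0=2t\bigl(\operatorname{arsinh}x+x\sqrt{1+x^2}-2x\bigr).\tag{2.3}$$

**LEMMA 2** (van der Corput; see [4, Lemma 3.6] or [10, Theorem 8.16]). *Let $N\ge1$ and $y>0$. Suppose that $\phi\in C^4[N,2N]$ is real, with $-\phi''\asymp y/N$, $\phi'''\ll y/N^2$ and $\phi^{(4)}\ll y/N^3$. Define $u_m$ by $\phi'(u_m)=m$. Then*

$$\sum_{n\sim N}e(\phi(n))=\sum_{\phi'(2N)\le m\le\phi'(N)}\frac{e\bigl(\phi(u_m)-mu_m-\frac18\bigr)}{|\phi''(u_m)|^{1/2}}+O\Bigl(\sqrt{N/y}+\log(y+2)\Bigr).$$

The last lemma is a familiar form of the box principle.

**LEMMA 3.** *For any real numbers $\xi_1,\dots,\xi_J$,*

$$\sum_{r,s\le J}\frac1{1+|\xi_r-\xi_s|}\ll\log(2J)\cdot\#\{(r,s):|\xi_r-\xi_s|\le1\}.$$

**Proof.** Let $[k,k+1)$ contain $\nu_k$ of the numbers, and let $k,l$ run over the at most $J$ integers whose intervals are occupied. Since $2\nu_k\nu_l\le\nu_k^2+\nu_l^2$, the sum is

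$$\ll\sum_{k,l}\frac{\nu_k\nu_l}{1+|k-l|}\le\sum_k\nu_k^2\sum_l\frac1{1+|k-l|}\ll\log(2J)\sum_k\nu_k^2.\qquad\square$$

## 3. The proof of Theorem 1

Fix $0<\varepsilon<1/10$ and let $T$ be large. Constants in this section may depend on $\varepsilon$. For $1\le M\le T^{1-\varepsilon}$ put

$$F_M(t)=\sum_{n\sim M}h_n(t)\bigl(w(t,n)\mathrm e^{if_1(t,n)}-\mathrm e^{if_0(t,n)}\bigr),\qquad\lambda=M^{3/2}T^{-1/2}.$$

We have $|h_n|+T|h_n'|\ll T^{1/4+\varepsilon/8}M^{-3/4}$. If $\lambda\ge1$, then Theorem 2, applied to each phase separately, gives

$$\int_I|F_M|^4\,dt\ll T^{2+\varepsilon}M^{-1}\lambda=T^{3/2+\varepsilon}M^{1/2}.\tag{3.1}$$

If $\lambda<1$, write the bracket as $\rho_n(t)\mathrm e^{if_0}$, where $\rho_n=w\mathrm e^{i(f_1-f_0)}-1$. Here $w-1\ll x^2\ll\lambda$, and $f_1-f_0\ll tx^3\ll\lambda$ by (2.3). The same bounds hold after applying $t\,\partial_t$, so $|\rho_n|+T|\rho_n'|\ll\lambda$. Theorem 2 now gives the bound $T^{2+\varepsilon}M^{-1}\lambda^4$, and (3.1) holds in this case too.

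Let $T^\varepsilon\le G\le T^{2/3}$ and $N=T^{1+\varepsilon}G^{-2}$. Let $F$ be the sum of the $F_M$ over $M=1,2,4,\ldots$ with $M\le N$. By Minkowski's inequality,

$$\int_I|F|^4\,dt\ll T^{3/2+\varepsilon}N^{1/2}\le T^{2+2\varepsilon}G^{-1}.\tag{3.2}$$

Fix a smooth $\psi\ge0$, supported in $[0,1]$, with integral $1$. We claim that, for $T\le t\le2T$,

$$\int E^*(t\pm Gv)\psi(v)\,dv=\operatorname{Re}\int F(t\pm Gv)\psi(v)\,dv+O(GT^\varepsilon).\tag{3.3}$$

To see this, insert (2.1) and (2.2), and replace the limit $B(t\pm Gv)$ in $\Sigma$ by $B(t)$. All the logarithms in the denominators are at least $\log\frac32$, so this alters $O(G)$ terms, each of size $O(1)$. There remain $O(T)$ terms which do not belong to $\operatorname{Re}F$. Each has the form $A(v)\cos\phi(v)$, where

$$A^{(k)}\ll_kT^{1/4}\quad(k\ge0),\qquad|\phi'|\asymp U,\qquad\phi^{(k)}\ll_kU\quad(k\ge2).$$

For the terms with phase $f_0$ or $f_1$ we have $n>N$ and $U=G\sqrt{n/T}$. For the terms of $\Sigma$ we have $U=G\log(t/2\pi n)$. In both cases $U\ge T^{\varepsilon/2}$, so by repeated integration by parts each term contributes $O(1/T)$. This proves (3.3).

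The integrand in (1.2) is nonnegative, and $d(n)\ll n^\varepsilon$. Hence (1.1)–(1.3) give

$$E^*(t_1)\le E^*(t_2)+O\bigl((t_2-t_1+1)T^\varepsilon\bigr)\qquad(t_1\le t_2,\ \ t_1,t_2\in I).$$

Up to $O(GT^\varepsilon)$, the value $E^*(t)$ therefore lies between the two averages in (3.3). So, with $C$ independent of $G$ and $T$,

$$|E^*(t)|\le C\int_{-1}^1|F(t+Gv)|\,dv+CGT^\varepsilon\qquad(T\le t\le2T).\tag{3.4}$$

Let $\mu(V)$ be the measure of the set of $t\in[T,2T]$ with $|E^*(t)|>V$, and take $V=2CGT^\varepsilon$. By (3.4), Hölder's inequality and (3.2),

$$\mu(V)\ll V^{-4}\int_I|F|^4\,dt\ll T^{2+3\varepsilon}V^{-5}\qquad(2CT^{2\varepsilon}\le V\le2CT^{2/3+\varepsilon}).$$

At the upper end of this range $N<1$, so that $F=0$ and $\mu(V)=0$. Below the range we use $\mu(V)\le T$. Thus

$$\int_T^{2T}|E^*(t)|^5\,dt=5\int_0^\infty V^4\mu(V)\,dV\ll T^{1+10\varepsilon}+T^{2+3\varepsilon}\log T.$$

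Since $E^*$ is bounded on bounded intervals and $\varepsilon$ is arbitrary, dyadic summation gives (1.4). $\square$

## 4. The proof of Theorem 2

Put $H=\min(M,\sqrt{T/M})\ge1$. Let $P_k$ be the set of pairs $n_1,n_2\sim M$ with $kH\le n_1+n_2<(k+1)H$. Only $O(M/H)$ of these sets are nonempty. We square the sum in (1.5), group the terms according to $k$, and apply Cauchy's inequality. The integral in (1.5) is then

$$\ll\frac MH\sum_k\ \sum_{(n_1,n_2),\,(n_3,n_4)\in P_k}\Bigl|\int_IA(t)\mathrm e^{i\Phi(t)}\,dt\Bigr|,\tag{4.1}$$

where $A=A_{n_1}A_{n_2}\overline{A_{n_3}A_{n_4}}$ and

$$\Phi(t)=f_j(t,n_1)+f_j(t,n_2)-f_j(t,n_3)-f_j(t,n_4).$$

Every quadruple in (4.1) has $|D_1|\le H$. Writing $D=D_{1/2}$, we shall deduce that

$$\Phi'(t)=\sqrt{2\pi/t}\;D+R(t),\qquad|R|+T|R'|\ll|D|MT^{-3/2}+T^{-1}.\tag{4.2}$$

For $j=0$ we have $R=0$. For $j=1$, (2.3) gives

$$R=g(\sqrt{n_1})+g(\sqrt{n_2})-g(\sqrt{n_3})-g(\sqrt{n_4}),$$

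where $g(z)=2\operatorname{arsinh}(\kappa z)-2\kappa z$ and $\kappa=\sqrt{\pi/2t}$. If $c\le1/100$, then $g$ is holomorphic for $|z|\le2\sqrt M$, and there $|g|+T|\partial_tg|\ll(M/T)^{3/2}$. With $\sigma=\sqrt{n_1}+\sqrt{n_2}$, put

$$p(z)=(z-\sqrt{n_1})(z-\sqrt{n_2})=z^2-\sigma z+\tfrac12(\sigma^2-n_1-n_2),$$

and define $q(z)$ in the same way from $n_3,n_4$. By the residue theorem,

$$R=\frac1{2\pi i}\oint_{|z|=2\sqrt M}g(z)\Bigl(\frac{p'(z)}{p(z)}-\frac{q'(z)}{q(z)}\Bigr)dz.$$

On the circle we have

$$|p|,|q|\asymp M,\qquad q'\ll\sqrt M,\qquad p'-q'=-D,\qquad p-q\ll|D|\sqrt M+H.$$

The bracket is therefore $\ll|D|M^{-1}+HM^{-3/2}$, and it does not depend on $t$. Since $H\sqrt M\le\sqrt T$, (4.2) follows.

Now take $c$ small enough. If $|D|\sqrt T$ exceeds a suitable constant, then (4.2) gives $|\Phi'|\gg|D|T^{-1/2}$ and $\Phi''\ll|D|T^{-3/2}$, and we integrate by parts once. Otherwise we estimate trivially. In either case

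$$\int_IA(t)\mathrm e^{i\Phi(t)}\,dt\ll\frac T{1+|D|\sqrt T}.$$

Apply Lemma 3, within each $P_k$, to the numbers $\sqrt T(\sqrt{n_1}+\sqrt{n_2})$. The quadruples which it counts satisfy $|D_1|\le H$ and $|D|\le T^{-1/2}\le M^{-1/2}/H$. By Theorem 3, (4.1) is therefore

$$\ll\frac MH\,T\log(2M)\,Q_{1/2}(M,H)\ll_\varepsilon T^{1+\varepsilon}M^2\cdot\frac MH .$$

As $M/H=\max(1,M^{3/2}T^{-1/2})$, this proves (1.5). $\square$

## 5. The proof of Theorem 3

Call $\theta>0$ *admissible* if $Q_a(N,H)\ll_\theta N^{2+\theta}$ for both values of $a$ and all $N,H$ in the theorem. Trivially $2$ is admissible. We shall show that, for admissible $\theta$ and any $K\ge1$,

$$Q_a(N,H)\ll_\theta N^2\bigl(K+(N/K)^\theta\bigr)\log2N.\tag{5.1}$$

The choice $K=N^{\theta/(1+\theta)}$ then shows that every number greater than $\theta/(1+\theta)$ is admissible. The infimum $\theta_0$ of the admissible numbers thus satisfies $\theta_0\le\theta_0/(1+\theta_0)$. Hence $\theta_0=0$, which is the theorem.

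To prove (5.1), put $Y=H/(4K)$ and

$$S(y,\alpha)=\sum_{n\sim N}e\bigl(yN^{1-a}n^a/a-\alpha n\bigr).$$

The function $W(u)=\int_{-1}^1(1-|v|)e(uv)\,dv=(\sin\pi u/\pi u)^2$ is nonnegative, and $W(u)\gg1$ for $|u|\le\frac12$. Using also $|S(-y,-\alpha)|=|S(y,\alpha)|$, we get

$$Q_a(N,H)\ll\sum_{n_1,\dots,n_4\sim N}W\Bigl(\frac{D_1}{2H}\Bigr)W\Bigl(\frac{YN^{1-a}D_a}a\Bigr)\ll\frac HY\int_{|\alpha|\le\frac1{2H}}\int_0^Y|S(y,\alpha)|^4\,dy\,d\alpha.\tag{5.2}$$

Let $b$ be the other element of $\{\frac12,-1\}$, so that $1/a+1/b=1$. Lemma 2 applies with $u_m=N((m+\alpha)/y)^{b-1}$, and gives

$$\begin{aligned}S(y,\alpha)={}&e(-\tfrac18)\sqrt{(1-b)Ny^{1-b}}\sum_{2^{a-1}y\le m+\alpha\le y}(m+\alpha)^{b/2-1}\,e\Bigl(-\frac{Ny^{1-b}(m+\alpha)^b}b\Bigr)\\&+O\Bigl(\sqrt{N/y}+\log(y+2)\Bigr).\end{aligned}\tag{5.3}$$

Each term, including the factor in front, has modulus $\asymp\sqrt{N/y}$.

*The range $y\le8$.* There are $O(1)$ terms in (5.3). Together with the trivial bound, this gives $|S|^2\ll\min(N^2,N/y)$. By Parseval's identity, $\int_{-1/2}^{1/2}|S|^2\,d\alpha\ll N$. So this range contributes to (5.2)

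$$\ll KN\int_0^8\min(N^2,N/y)\,dy\ll KN^2\log2N.\tag{5.4}$$

*The range $8<y\le Y$.* If this range is nonempty, cover it by the intervals $[L,2L]$ with $L=8,16,\ldots$ and $L\le Y$. Note that $2L\le N$ and $|\alpha|\le1/L$. On such an interval the error term in (5.3) is $O(\sqrt N)$, and $L/8\le m<4L$. We split the sum into five blocks $m\sim M$, with $1\le M\asymp L$.

Expand the fourth power of the modulus of one block, and integrate over $y$. A given quadruple $\mathbf m$ occurs for $y$ in a subinterval of $[L,2L]$. Its amplitude is monotonic and of size $(N/L)^2$. Its phase is $-Ny^{1-b}D_b(\mathbf m+\alpha)/b$, where $\alpha$ is added to each coordinate. By the first derivative test or the trivial bound, it contributes

$$\ll\frac{N^2/L}{1+NL^{1-b}|D_b(\mathbf m+\alpha)|}\ll\frac{N^2/L}{1+L^{2-b}|D_b(\mathbf m)|}.$$

The last step uses $N\ge L$ and $D_b(\mathbf m+\alpha)-D_b(\mathbf m)\ll|\alpha|L^{b-1}\le L^{b-2}$.

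We sum over $\mathbf m$ by applying Lemma 3 to the numbers $2M^{2-b}(m_1^b+m_2^b)$. Since $|D_1(\mathbf m)|\le2M$ holds automatically, the resulting count is $Q_b(M,2M)\ll_\theta L^{2+\theta}$. Hence

$$\int_L^{2L}|S(y,\alpha)|^4\,dy\ll_\theta N^2L^{1+\theta}\log2N,$$

which also absorbs the contribution $O(N^2L)$ of the error term. Summing over $L$ and integrating over $\alpha$, we find that this range contributes $\ll_\theta N^2Y^\theta\log2N$ to (5.2). As $Y\le N/K$, this and (5.4) prove (5.1). $\square$
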